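\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Moduli of bundles on rational surfaces]{Disconnected and non-reduced
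moduli spaces of bundles on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Segre--Harbourne--Gimigliano--Hirschowitz Conjecture, Coskun and
Huizenga showed that moduli spaces of stable bundles on a fixed rational surface
can have arbitrarily many components of arbitrarily large dimension. We prove
this unconditionally, on the blow-up of the plane at $n\ge 10$ very general
points. For a single choice of Chern classes in rank two, each of the varieties
$\bbP^1\sqcup\bbP^3\sqcup\cdots\sqcup\bbP^{2m-1}$ is the whole moduli space for
some polarization. The number of connected components is unbounded in every
higher rank as well. Finally, for ten points and all rank two Chern classes with
$4c_2-c_1^2\ge 10$, we find arbitrarily many generically non-reduced components.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

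The first things one wants to know about a moduli space are whether it is
connected and whether it is reduced. For stable bundles on a polarized complex
surface the answer to both is yes, as soon as the second Chern class is large
compared with the other data (see \cite{OG}). Below that threshold the answer can
be no, and on elliptic surfaces and surfaces of general type this has long been
known (see \cite{OV,FM,Ko,CHK}).

Rational surfaces look much tamer. On the plane, for example, the canonical class
$K$ has negative degree, so a stable bundle $V$ has no nonzero map to $V(K)$, and
its deformations are unobstructed. The same happens, for every polarization, on
the blow-up $X_n$ of the plane at $n\le 9$ very general points. From ten points
on, however, there are polarizations for which $K$ has positive degree. They lie
near the boundary of the ample cone, where questions about bundles turn into hard
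questions about plane curves with assigned multiple points.

Coskun and Huizenga \cite{CH} discovered that for such polarizations the moduli
space may be disconnected: on $X_{25}$ they found one with $25$ components. They
also showed that on $X_{10}$, $X_{11}$ and $X_{12}$ neither the number of
components nor their dimensions can be bounded, \emph{provided} the
Segre--Harbourne--Gimigliano--Hirschowitz Conjecture (SHGH) holds. Their argument
uses infinitely many cases of (SHGH), which is still an open conjecture.

Here we show that the unboundedness holds with no hypothesis, for every $n\ge 10$
and in every rank $r\ge2$ (Theorem \ref{thm:DT}). In rank two we determine the
entire moduli space as a scheme, and it is
\[
\bbP^1\sqcup\bbP^3\sqcup\cdots\sqcup\bbP^{2m-1},
\]
where $m$ is any positive integer and only the polarization depends on $m$. Our
first Chern class and polarizations differ from those of \cite{CH}. The
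polarizations approach a \emph{rational} boundary ray of the ample cone, along
which all the cohomology we need can be computed by one degeneration. The same
polarizations produce generically non-reduced components, in any number and for
arbitrarily large second Chern class (Theorem \ref{thm:NT}).

\section{Stable sheaves on general blow-ups of the plane}

\subsection{Generalities}
We work over $\bbC$. The Picard group of $X_n$ has as a basis the line class $L$
and the exceptional classes $E_1,\ldots,E_n$. We write $(d;m_1,\ldots,m_n)$ for
$dL-\sum m_iE_i$, with exponents for repeated entries, so that $K=(-3;-1^n)$. The
points being \emph{very general} means that, for every class $B$, the number
$h^0(B)$ is the least possible among all configurations of $n$ distinct points.
For $n\ge10$ we regard $\Pic(X_{10})$ as a subgroup of $\Pic(X_n)$ through the
blow-down $\pi\colon X_n\to X_{10}$. Pulling back by $\pi$ does not change the
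cohomology of a vector bundle.

For an ample class $H$ we denote by $\cM_H(r,c_1,c_2)$ the projective moduli
scheme of Gieseker semistable sheaves with the indicated rank and Chern classes,
and by $\mu_H(V)=c_1(V)\cdot H/r$ the slope. Our reference is \cite{HL}. The
tangent space at a stable sheaf $V$ is $\Ext^1(V,V)$, and $\Ext^2(V,V)$ is dual to
$\Hom(V,V(K))$.

In rank two the \emph{discriminant} is $\Delta=4c_2-c_1^2$. If $V$ is
$\mu_H$-stable, then $\Delta\ge0$ by Bogomolov's inequality, and Riemann--Roch
gives
\begin{equation}\label{eq:RR}
\ext^1(V,V)=\Delta-3+\hom(V,V(K)).
\end{equation}
We say that a rank two bundle $V$ is \emph{of type $N$} if there is an exact
sequence
\begin{equation}\label{eq:type}
0\to\cO(M)\to V\to\cI_Z(M')\to0,\qquad N=M-M',
\end{equation}
with $Z$ a finite scheme. In this case
\begin{equation}\label{eq:disc}
2M=c_1+N,\qquad N^2=4\,\mathrm{length}(Z)-\Delta .
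\end{equation}

\subsection{The theorem of Coskun and Huizenga}\label{ss:CH}
If $n\le 9$, then $-K$ is effective, so $K\cdot H<0$ for all ample $H$ and
$\Ext^2(V,V)=0$ for all stable $V$. Hence the stable locus of $\cM_H(r,c_1,c_2)$
is smooth and equidimensional. For any $n$, a theorem of Walter \cite{Wa} says
that a non-empty moduli space is irreducible if $(K+F)\cdot H<0$, where $F$ is the
class of a ruling. In the opposite direction one has:

\begin{theorem}[Coskun--Huizenga \cite{CH}]\label{thm:CH}
Let $H_t=(t;1^n)$.
\begin{itemize}
\item[(i)] If $n=25$ and $5<t\le 27/5$, then $\cM_{H_t}(2,K,-2)$ is a disjoint
union of $25$ copies of $\bbP^8$.
\item[(ii)] Assume (SHGH) and let $10\le n\le12$. Then $\cM_{H_t}(2,K,0)$ is a
disjoint union of projective spaces, whose number and dimensions are unbounded as
$t$ decreases to $\sqrt n$.
\end{itemize}
\end{theorem}

The ampleness of $H_t$ for $t>\sqrt n$ is Nagata's Conjecture, of which a proof
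has recently appeared (see \cite{OAI,Te}). But (SHGH) enters (ii) a second time,
through the cohomology of an infinite sequence of linear systems, which for $n=10$
begins with $(57;18^{10})$, $(2220;702^{10})$. We will use neither Theorem
\ref{thm:CH} nor Nagata's Conjecture.

\section{A strictly nef class on $X_{10}$}\label{sec:G}

In this section $n=10$, so $K^2=-1$.

\subsection{The reflection in the canonical class}
The formula
\[
\rho(B)=B+2(B\cdot K)K
\]
defines an isometric involution of $\Pic(X_{10})$, with $\rho(K)=-K$. Up to sign it
is the involution used by Krah in \cite{Kr}.

Let $F$ be one of the classes $L-E_i$, or the class $2L-E_1-\cdots-E_4$. We call
these the \emph{conic classes}. They are nef, with $F^2=0$ and $K\cdot F=-2$. Set
\[
G=\rho(F)=F-4K,\qquad\text{so that}\qquad G^2=0,\quad K\cdot G=2 .
\]
All conic classes are equivalent to $L-E_1$ under isometries, and
$(L-E_1)^\perp$ has the basis $L-E_1,E_2,\ldots,E_{10}$. Therefore $G$ is primitive
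and $G^\perp$ has a basis
\begin{equation}\label{eq:basis}
G,\,T_1,\ldots,T_9\qquad\text{with}\qquad T_i\cdot T_j=-\delta_{ij}.
\end{equation}
In the \emph{standard case} $F=L-E_1$ we take $T_i=\rho(E_{i+1})$ and write
$T=T_9$. Explicitly,
\[
G=(13;5,4^9),\qquad T=(6;2^9,1),\qquad T^2=-1,\quad K\cdot T=1 .
\]
Ciliberto, Harbourne, Miranda and Ro\'e proved in \cite[\S 5]{CHMR} that
$(13;5,4^9)$ is nef and has no effective multiple. We need the following more
precise information.

\begin{proposition}\label{prop:G}\leavevmode
\begin{itemize}
\item[(i)] One has $G\cdot\Gamma>0$ for every curve $\Gamma$ on $X_{10}$.
\item[(ii)] In the standard case, let $N=T+kG$ with $k\ge0$. Then
\[
h^0(N)=h^0(-N)=0,\qquad h^1(N)=k,\qquad h^1(-N)=0 .
\]
\end{itemize}
\end{proposition}

The proof is in \S\ref{ss:proofG}. It rests on a specialization of the points to a
cubic.

\subsection{The basic degeneration}
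Fix a smooth plane cubic and ten very general points $p_1,\ldots,p_{10}$ on it.
Let $Y$ be the blow-up of the plane at these points and let $C\in|-K_Y|$ be the
proper transform of the cubic. We identify $\Pic(Y)$ with $\Pic(X_{10})$. By the
choice of the points,
\begin{equation}\label{eq:inj}
\text{the restriction map }\Pic(Y)\to\Pic(C)\text{ is injective.}
\end{equation}
In particular no three of the points are collinear, and the conic classes are nef
on $Y$.

The next lemma exploits the normal bundle of $C$ in a family of surfaces in which
$C$ does not deform. This idea was applied to interpolation by Petrakiev
\cite{Pe}. Pokora and Szemberg \cite{PS} use obstructed curves in a similar way to
obtain nef classes by reflection.

\begin{lemma}[Reflection Lemma (RL)]
Let $B$ be a nonzero class with $K\cdot B\ge0$. If $B$ is a multiple of $K$, then
$h^0(X_{10},B)=0$. Otherwise
\[
h^0(X_{10},B)\le h^0(Y,\rho(B)+K).
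\]
\end{lemma}

\begin{proof}
Keep $p_1,\ldots,p_9$ fixed and let $p_{10}(t)$ move linearly along a line
transverse to the cubic at $p_{10}=p_{10}(0)$. Blowing up these ten sections gives
a smooth family $\cX$ over $\bbC[t]_{(t)}$ with central fibre $Y$. Let $\cI$ be the
ideal of $C$ in $\cX$. The conormal bundle $\cE=\cI/\cI^2$ is an extension
\begin{equation}\label{eq:conormal}
0\to\cO_C\to\cE\to\cO_C(K)\to0,\qquad \deg\cO_C(K)=1 .
\end{equation}

We claim that \eqref{eq:conormal} does not split. A splitting would lift $C$ to a
relative effective divisor on $\cX$ modulo $t^2$. Since $H^1(Y,\cO_Y)=0$, this
divisor would have class $3L-\sum E_i$. So it would be given by a cubic form $f+tg$
vanishing on the ten sections modulo $t^2$, where $f$ is the equation of our
cubic. Then $g$ vanishes at $p_1,\ldots,p_9$. The degree zero bundle
$\cO_C(3L-E_1-\cdots-E_9)$ is non-trivial by \eqref{eq:inj}, so $g$ is a multiple
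of $f$. Hence $f(p_{10}(t))\equiv0$ modulo $t^2$, against transversality.

It follows that $\cE$ is indecomposable, since a summand of positive degree would
split \eqref{eq:conormal}. By \cite[Lemma 22]{At}, if $\cE$ is an indecomposable
bundle of rank $2$ and odd degree on an elliptic curve, then $\cE\otimes\cE^\vee$
is the sum of the four line bundles $\eta$ with $\eta^{2}\cong\cO_C$. Thus
\begin{equation}\label{eq:atiyah}
\cE\otimes\cE\cong\bigoplus_\eta\cO_C(K)\otimes\eta .
\end{equation}

Let $\cB$ be the line bundle of class $B$ on $\cX$ and set $b=K\cdot B$. Take a
nonzero section of $\cB$, and let $i$ be the largest integer such that it lies in
$\cI^i\cB$. Its leading term is a nonzero section of $\Sym^i\cE\otimes\cO_C(B)$,
whose square is a nonzero section of $\Sym^{2i}\cE\otimes\cO_C(2B)$. By
\eqref{eq:atiyah} the latter bundle is a summand of a direct sum of line bundles
\[
\cO_C(2B+iK)\otimes\eta,\qquad \eta^2\cong\cO_C ,
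\]
all of degree $i-2b$. So $i\ge2b$. If equality holds, then $4(B+bK)$ is trivial on
$C$, and $B=-bK$ by \eqref{eq:inj}.

The module $H^0(\cX,\cB)$ is free, its rank is at least $h^0(X_{10},B)$, and its
reduction modulo $t$ injects into $H^0(Y,B)$. If $B$ is not a multiple of $K$, we
have just seen that the image consists of sections vanishing on $(2b+1)C$. This
gives the inequality, because $B-(2b+1)C=\rho(B)+K$. If $B$ is a multiple of $K$,
then $B=-bK$ with $b>0$. The sections vanish on $2bC$, and $B-2bC=bK$ is not
effective.
\end{proof}

\subsection{The proof of Proposition \ref{prop:G}}\label{ss:proofG}
(i) Suppose $G\cdot\Gamma\le0$. Since $G=F-4K$ and $F$ is nef, we have
$K\cdot\Gamma\ge0$. By (RL) the class $\rho(\Gamma)+K$ is effective on $Y$. But
\[
(\rho(\Gamma)+K)\cdot F=\Gamma\cdot G-2<0 ,
\]
and $F$ is nef on $Y$, a contradiction.

(ii) The classes $\pm N$ are nonzero and orthogonal to $G$, so they are not
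effective by (i). From $N^2=-1$ and $K\cdot N=2k+1$ we get
\[
\chi(N)=-k,\qquad\chi(-N)=k+1 .
\]
As $(K-N)\cdot L<0$, we have $h^2(N)=0$, hence $h^1(N)=k$. The class $B=K+N$ is not
a multiple of $K$, because its last two multiplicities differ. Moreover
$K\cdot B=2k\ge0$ and $\rho(B)+K=kF+E_{10}$. So (RL) yields
\[
h^2(-N)=h^0(K+N)\le h^0(Y,kF+E_{10})=k+1 ,
\]
and $h^1(-N)=h^2(-N)-\chi(-N)$ must vanish. \qed

\section{Polarizations close to $G$}

From now on $n\ge10$, and $G$ is pulled back to $X_n$. It is nef, with $G^2=0$ and
$K\cdot G=2$. By Proposition \ref{prop:G}(i), the only irreducible curves
orthogonal to $G$ are the $E_i$ with $i>10$.

\subsection{Generalities}
We will treat $G$ as if it were the class of a fibre. The polarizations below are
the analogues of Friedman's \emph{suitable} polarizations on a fibred surface (see
\cite[\S5.3]{HL}).

\begin{lemma}\label{lem:ample}
Let $A\in\Pic(X_n)$ satisfy $A\cdot G>0$, and $A\cdot E_i>0$ for all $i>10$. Then
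$A+aG$ is ample for $a\gg0$.
\end{lemma}

\begin{proof}
Choose $a_0$ such that $A+aG$ has positive square and positive intersection with
$L$ for $a\ge a_0$. A multiple of $A+a_0G$ is then represented by an effective
divisor $D$. For $a>a_0$ the class $A+aG$ is positive on the $E_i$ with $i>10$, and
on all other irreducible curves not contained in $D$. For $a\gg0$ it is also
positive on the finitely many remaining curves, and the Nakai--Moishezon criterion
applies.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $H=H_0+aG$, with $H_0$ ample and $a\ge0$, and set $g=G\cdot H_0$. If
$N\cdot G>0$ and $N\cdot H\le0$, then $N^2<-2a/g$.
\end{lemma}

\begin{proof}
Set $c=N\cdot G$, so that $N\cdot H_0\le-ac$. The class $cH_0-gN$ is orthogonal to
$G$, so its square is non-positive by the index theorem. This gives
\[
g^2N^2\le 2cg\,(N\cdot H_0)-c^2H_0^2<-2ac^2g\le-2ag. \qedhere
\]
\end{proof}

\subsection{Bundles with nonzero obstruction space}

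\begin{lemma}\label{lem:higgs}
Let $H=H_0+aG$ be as in Lemma \ref{lem:sign}. Let $V$ be a $\mu_H$-stable rank two
bundle with $c_1\cdot G$ even, $g\Delta\le 2a$ and $\Hom(V,V(K))\neq0$. Then $V$ is
of type $N$ for some $N$ such that $N\cdot H<0$ and $K+N$ is effective. Moreover,
either $N\cdot G=0$, or $K+N$ is a linear combination of the $E_i$ with $i>10$.
\end{lemma}

\begin{proof}
Let $\varphi\colon V\to V(K)$ be nonzero. Its trace and determinant vanish, since
$h^0(K)=h^0(2K)=0$. So $\varphi$ is nilpotent, of generic rank one. Its kernel is a
saturated line bundle $\cO(M)$, which gives a sequence \eqref{eq:type}, and
$\varphi$ induces a nonzero map $\cI_Z(M')\to\cO(M+K)$. Hence $K+N$ is effective,
while $N\cdot H<0$ by stability.

By \eqref{eq:disc} we have $N^2\ge-\Delta\ge-2a/g$, so $N\cdot G\le0$ by Lemma
\ref{lem:sign}. On the other hand $N\cdot G$ is even, and
$N\cdot G+2=(K+N)\cdot G\ge0$. So either $N\cdot G=0$, or the effective class $K+N$
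is orthogonal to $G$.
\end{proof}

\section{Existence of disconnected moduli spaces}

In this section we are in the standard case, so $G=(13;5,4^9)$ and $T=(6;2^9,1)$.
We denote by $\Gr(s,k)$ the Grassmannian of $s$-dimensional subspaces of $\bbC^k$.

\subsection{The disconnectedness theorem}

\begin{theorem}[Disconnectedness Theorem (DT)]\label{thm:DT}
Let $n\ge10$, $r\ge2$ and $m\ge1$. There is an ample class $H$ on $X_n$ such that:
\begin{itemize}
\item[(i)] for each $j=1,\ldots,m$, the scheme $\cM_H(r,T,0)$ has a connected
component isomorphic to $\Gr(r-1,rj)$, which consists of $\mu_H$-stable bundles;
\item[(ii)] if $r=2$ there are no other components, so that
\[
\cM_H(2,T,0)\cong\bbP^1\sqcup\bbP^3\sqcup\cdots\sqcup\bbP^{2m-1}.
\]
\end{itemize}
\end{theorem}

These components have pairwise different dimensions, so by \S\ref{ss:CH} the bound
$n\ge10$ is sharp. We construct them in \S\ref{ss:grass} and prove the theorem in
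\S\ref{ss:proofDT}.

\subsection{Grassmannians of extensions}\label{ss:grass}
Let $N=T+kG$ with $k\ge r-1$. By Proposition \ref{prop:G}(ii) the space $H^1(N)$
has dimension $k$. A subspace $\Lambda\subseteq H^1(N)$ of dimension $r-1$ defines
an extension
\begin{equation}\label{eq:ext}
0\to\cO(N)\to V_\Lambda\to\Lambda\otimes\cO\to0
\end{equation}
whose coboundary map $\Lambda\to H^1(N)$ is the inclusion. The bundle $V_\Lambda$
is pulled back from $X_{10}$, and $H^0(V_\Lambda)=0$.

\begin{proposition}\label{prop:grass}
Let $H=H_0+aG$ with $H_0$ ample, and assume $0<-N\cdot H\le a$. Then all the
bundles $V_\Lambda$ are $\mu_H$-stable. They form a connected component of their
moduli scheme, isomorphic to $\Gr(r-1,k)$.
\end{proposition}

\begin{proof}
Write $V=V_\Lambda$, so that $\mu_H(V)=N\cdot H/r<0$. Let $W\subset V$ be a
subsheaf of rank $s$, with $0<s<r$. If $W\cap\cO(N)\ne0$, then $N-c_1(W)$ is
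effective or zero, and
\[
\mu_H(W)\le N\cdot H/s<\mu_H(V).
\]
Otherwise $W$ injects into $\Lambda\otimes\cO$, and a suitable projection gives an
injection $W\to\cO^s$. Its determinant vanishes on an effective divisor $\Gamma$,
possibly zero, and $c_1(W)=-\Gamma$. Suppose $G\cdot\Gamma=0$. Then $\Gamma$ is
contracted by $\pi$, so $W\cong\cO^s$ over the complement of a finite subset of
$X_{10}$. A section of $V$ over this open set extends to $X_{10}$, which
contradicts $H^0(V)=0$. Therefore $G\cdot\Gamma\ge1$ and $\Gamma\cdot H>a$, so that
\[
\mu_H(W)<-a/r\le\mu_H(V).
\]
This proves stability.

The universal extension defines a morphism $f$ from $\Gr(r-1,k)$ to the moduli
scheme. Since $h^0(-N)=0$, the surjection in \eqref{eq:ext} is the canonical map
$V\to\Hom(V,\cO)^\vee\otimes\cO$. So $V$ determines $\Lambda$, and $f$ is injective.

Next we compute the tangent space. Apply $\Hom(-,\cO)$ and $\Hom(-,\cO(N))$ to
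\eqref{eq:ext}. Using $h^1(\cO)=0$ and Proposition \ref{prop:G}(ii), we find
\begin{gather*}
\hom(V,\cO)=r-1,\qquad \ext^1(V,\cO)=0,\\
\hom(V,\cO(N))=0,\qquad \ext^1(V,\cO(N))=(r-1)k-1 .
\end{gather*}
Applying $\Hom(V,-)$ then gives the exact sequence
\[
0\to\bbC\to\bbC^{(r-1)^2}\to\Ext^1(V,\cO(N))\to\Ext^1(V,V)\to0 .
\]
Hence $\ext^1(V,V)=(r-1)(k-r+1)=\dim\Gr(r-1,k)$.

The image of $f$ is thus a closed irreducible subset whose dimension equals that
of the tangent space to the moduli scheme at each of its points. So the moduli
scheme is smooth along the image, and the image is a connected component. Finally,
a bijective morphism between smooth connected complex varieties is an isomorphism.
\end{proof}

\subsection{The proof of the DT}\label{ss:proofDT}
Set
\[
A=\rho(L)+(rm+1)T-\sum_{i>10}E_i ,
\]
where $\rho(L)=(19;6^{10})$. By Lemma \ref{lem:ample}, the class $H_0=A+a_0G$ is
ample for some integer $a_0$. We take $H=H_0+aG$ with $a=rm$. Since $\rho$ is an
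isometry,
\begin{equation}\label{eq:H}
G\cdot H=G\cdot H_0=1,\qquad T\cdot H=-(rm+1).
\end{equation}

(i) For $1\le j\le m$, the class $N=T+rjG$ satisfies
$0<-N\cdot H=r(m-j)+1\le a$. So Proposition \ref{prop:grass} applies to it. The
twist $V_\Lambda(-jG)$ is an extension of $\cO(-jG)^{r-1}$ by $\cO(T+(r-1)jG)$. As
$G^2=G\cdot T=0$, it has $c_1=T$ and $c_2=0$, whatever the value of $j$. Twisting
by a line bundle is an isomorphism between the open subschemes of $\mu_H$-stable
sheaves, and the Grassmannians are proper. So we obtain the required components of
$\cM_H(r,T,0)$.

(ii) Let $r=2$ and let $V$ be a Gieseker semistable sheaf with $c_1=T$ and $c_2=0$,
so that $\Delta=1$. Since $T\cdot H$ is odd, $V$ is $\mu_H$-stable. Its double dual
is also $\mu_H$-stable, with discriminant $1-4\,\mathrm{length}(V^{\vee\vee}/V)$.
By Bogomolov's inequality $V$ is locally free.

Formula \eqref{eq:RR} shows that $\hom(V,V(K))\ge2$. So $V$ is of type $N$, with $N$
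as in Lemma \ref{lem:higgs}. By \eqref{eq:disc} we have $N\equiv T$ modulo $2$. In
particular $N\cdot L$ is even and $(K+N)\cdot L\neq0$. This excludes the second
alternative of the lemma, and $N\cdot G=0$. Then $N^2\le0$, and \eqref{eq:disc}
forces $Z=\emptyset$ and $N^2=-1$.

A basis of $G^\perp\subset\Pic(X_n)$ is given by \eqref{eq:basis} together with the
$E_i$ for $i>10$. In this basis, a class of square $-1$ has exactly one nonzero
coordinate besides that of $G$, and this coordinate is $\pm1$. Since
$N-T\in2G^\perp$, we conclude that
\[
N=\pm T+2jG
\]
for some integer $j$. As $K+N$ is effective, we have $N\cdot L=\pm6+26j\ge3$, so
$j\ge0$. By \eqref{eq:H},
\[
0>N\cdot H=\mp(2m+1)+2j ,
\]
so $N=T+2jG$ and $j\le m$. Thus $V(jG)$ is an extension of $\cO$ by $\cO(N)$. It is
non-split because $V$ is stable, hence $2j=h^1(N)>0$. Therefore $V$ belongs to one
of the components $\Gr(1,2j)=\bbP^{2j-1}$ found in (i). \qed

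\begin{remark}
The (DT) does not describe the particular spaces $\cM_{H_t}(2,K,0)$ of Theorem
\ref{thm:CH}(ii). As far as we know, their description still depends on (SHGH).
\end{remark}

\section{Non-reduced components}

\subsection{The non-reducedness theorem}
We now allow a non-empty scheme $Z$ in \eqref{eq:type}. The tangent space then
becomes larger than the family of extensions. Obstructed deformations of this kind
are familiar for \emph{unstable} bundles on the plane (see \cite{St}) and for stable
bundles on elliptic surfaces (see \cite{FM}).

\begin{theorem}[Non-reducedness Theorem (NT)]\label{thm:NT}
Let $n\ge10$ and $m\ge1$. Let $c_1\in\Pic(X_{10})$ and $c_2\in\mathbb Z$ satisfy
$\Delta=4c_2-c_1^2\ge10$. There is an ample class $H$ on $X_n$ such that
$\cM_H(2,c_1,c_2)$ has at least $m$ generically non-reduced irreducible components,
of pairwise different dimensions, all greater than $m$.
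\end{theorem}

In particular, on $X_{10}$ the bound on $c_2$ in O'Grady's theorem \cite{OG} cannot
be made independent of the polarization, for any $c_1$.

\subsection{The families of extensions}
Assume $n=10$. There is a conic class $F$ with $c_1\cdot F$ even: if
$c_1\cdot(L-E_i)$ is odd for all $i$, then $c_1\cdot(2L-E_1-\cdots-E_4)$ is even.
Set $G=F-4K$. As $G$ is primitive in a unimodular lattice and $c_1\cdot G$ is even,
$c_1$ is congruent modulo $2$ to a class in $G^\perp$. Reduce the coordinates of
this class in the basis \eqref{eq:basis} to $0$ or $1$, and add $2T_1$ if the result
is a multiple of $G$. We obtain
\[
N_0\in G^\perp,\qquad N_0\equiv c_1\ \text{modulo }2,\qquad -9\le N_0^2\le-1 .
\]
Then $\ell=(\Delta+N_0^2)/4$ is a positive integer. Define
\[
N_k=N_0+2kG,\qquad s_k=3\ell-2+\frac{K\cdot N_k-N_0^2}{2}=s_0+2k ,
\]
and put $M_k=(c_1+N_k)/2$ and $M_k'=(c_1-N_k)/2$. Fix a set $J$ of $m$ integers $k$,
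so large that $N_k\cdot L\ge0$ and $s_k>\max\{\Delta,m\}$.

For $b\gg0$, the class $A=L+bN_0$ satisfies $A\cdot G>0$ and $A\cdot N_k<0$ for all
$k\in J$. By Lemma \ref{lem:ample} some $H_0=A+a_0G$ is ample. We take $H=H_0+aG$
with
\[
2a\ge (G\cdot H_0)\Delta,\qquad 2a\ge -N_k\cdot A=-N_k\cdot H\quad
\text{for all }k\in J .
\]
Let $S_k$ be the set of isomorphism classes of bundles of type $N_k$ with Chern
classes $c_1,c_2$. By \eqref{eq:disc}, these are the locally free extensions of
$\cI_Z(M_k')$ by $\cO(M_k)$ with $Z$ of length $\ell$.

\begin{lemma}\label{lem:S}
Let $k\in J$.
\begin{itemize}
\item[(i)] Every $V\in S_k$ is $\mu_H$-stable.
\item[(ii)] If $V\in S_k$, $\Hom(\cO(Q),V)\ne0$ and $2Q\cdot G=c_1\cdot G$, then
$Q=M_k$.
\item[(iii)] $S_k$ is a non-empty irreducible constructible subset of
$\cM_H(2,c_1,c_2)$, of dimension $s_k$.
\item[(iv)] Every $V\in S_k$ has $\ext^1(V,V)\ge s_k+\ell$.
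\end{itemize}
\end{lemma}

\begin{proof}
Consider a nonzero map $\cO(Q)\to V$. If it factors through $\cO(M_k)$, then
$2Q\cdot H\le 2M_k\cdot H<c_1\cdot H$. In this case, by Proposition
\ref{prop:G}(i), we have $2Q\cdot G<c_1\cdot G$ unless $Q=M_k$. If it does not
factor, then $M_k'-Q$ is the class of a curve containing $Z$, so
$(M_k'-Q)\cdot G\ge1$. Hence $2Q\cdot G<c_1\cdot G$ and
\[
2Q\cdot H<2M_k'\cdot H-2a=c_1\cdot H-N_k\cdot H-2a\le c_1\cdot H .
\]
This proves (i) and (ii).

We have $h^0(\pm N_k)=0$ by Proposition \ref{prop:G}(i), and $h^0(K-N_k)=0$ because
$N_k\cdot L\ge0$. So $\Ext^i(\cI_Z(M_k'),\cO(M_k))$ vanishes for $i=0,2$, and has
dimension $\ell-\chi(N_k)$ for $i=1$. The nonzero extension classes, up to scalars,
form a projective bundle over the Hilbert scheme of $\ell$ points. It is
irreducible, of dimension $3\ell-\chi(N_k)-1=s_k$. The locally free extensions form
an open subset. This subset is non-empty, since the Cayley--Bacharach condition of
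\cite[Theorem 5.1.1]{HL} is vacuous when $|K-N_k|$ is empty. Finally
$\hom(\cO(M_k),V)=1$, so $V$ determines $Z$ and the extension class up to a scalar.
This proves (iii).

A section of $K+N_k$ gives a map $V\to\cI_Z(M_k')\to\cO(M_k+K)\to V(K)$. As
$h^2(K+N_k)=h^0(-N_k)=0$, we get $\hom(V,V(K))\ge\chi(K+N_k)$. By \eqref{eq:RR},
\[
\ext^1(V,V)\ge(4\ell-N_0^2)-3+1+\frac{N_0^2+K\cdot N_k}2=s_k+\ell. \qedhere
\]
\end{proof}

\subsection{The proof of the NT}
First let $n=10$. Fix $k\in J$. In the open subscheme of $\cM_H(2,c_1,c_2)$ formed
by the $\mu_H$-stable bundles, let $\Sigma$ be an irreducible component containing
$S_k$. Every $V\in\Sigma$ has $\ext^1(V,V)\ge s_k>\Delta$, hence
$\Hom(V,V(K))\neq0$ by \eqref{eq:RR}. By Lemma \ref{lem:higgs}, $V$ is of type $N$,
where $N\in G^\perp$ or $N=-K$. There are countably many such classes, so for one
of them the bundles of type $N$ are Zariski dense in $\Sigma$.

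This class cannot be $-K$. Indeed, for that type $Z$ has length
$\ell'=(\Delta-1)/4$. Since $h^0(-K)=h^0(2K)=\chi(-K)=0$, the count made in Lemma
\ref{lem:S}(iii) shows that these bundles depend on at most $3\ell'-1<\Delta$
parameters.

So $N\in G^\perp$. Set $Q=(c_1+N)/2$. By semicontinuity, $\Hom(\cO(Q),V)\neq0$ for
every $V\in\Sigma$, in particular for $V\in S_k$. Lemma \ref{lem:S}(ii) gives
$N=N_k$. Therefore $S_k$ is dense in $\Sigma$ and $\dim\Sigma=s_k$. By Lemma
\ref{lem:S}(iv) the moduli scheme is singular at a dense set of points of $\Sigma$,
so it is generically non-reduced along $\Sigma$. The numbers $s_k$, for $k\in J$,
are distinct and greater than $m$. This settles the case $n=10$.

Now let $n>10$. On each of the $m$ components just found, choose a $\mu_H$-stable
bundle $V$ lying on no other component. Fix an ample class $H_1$ on $X_n$. If
$\cO(Q)\subset\pi^*V$, then $2Q\cdot\pi^*H\le c_1\cdot H-1$ by the stability of $V$,
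and $Q\cdot H_1$ is bounded above independently of $Q$. So, for $b\gg0$, the $m$
bundles $\pi^*V$ are slope stable for the ample class $b\pi^*H+H_1$. Pull-back
induces isomorphisms $\Ext^i(V,V)\cong\Ext^i(\pi^*V,\pi^*V)$ for all $i$, hence it
identifies the deformation spaces of $V$ and $\pi^*V$. The two moduli schemes thus
have isomorphic analytic germs at these points, and the assertion follows. \qed

\begin{thebibliography}{CHMR}

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[CHMR]{CHMR} C. Ciliberto, B. Harbourne, R. Miranda and J. Ro\'e,
\emph{Variations on Nagata's conjecture}, in: A celebration of algebraic geometry,
Clay Math. Proc. \textbf{18}, Amer. Math. Soc., 2013.

\bibitem[CH]{CH} I. Coskun and J. Huizenga, \emph{Interpolation and moduli spaces
of vector bundles on very general blowups of $\bbP^2$}, \'Epijournal G\'eom.
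Alg\'ebrique \textbf{8} (2024), Art. 7; arXiv:2306.06175.

\bibitem[CHK]{CHK} I. Coskun, J. Huizenga and J. Kopper, \emph{Disconnected moduli
spaces of stable bundles on surfaces}, Bull. Lond. Math. Soc. \textbf{54} (2022).

\bibitem[FM]{FM} R. Friedman and J. W. Morgan, \emph{On the diffeomorphism types of
certain algebraic surfaces I, II}, J. Differential Geom. \textbf{27} (1988).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ko]{Ko} D. Kotschick, \emph{On manifolds homeomorphic to
$\bbC P^2\#8\overline{\bbC P}{}^2$}, Invent. Math. \textbf{95} (1989).

\bibitem[Kr]{Kr} J. Krah, \emph{A phantom on a rational surface}, Invent. Math.
\textbf{235} (2024).

\bibitem[OG]{OG} K. O'Grady, \emph{Moduli of vector bundles on projective surfaces:
some basic results}, Invent. Math. \textbf{123} (1996).

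\bibitem[OV]{OV} C. Okonek and A. Van de Ven, \emph{Stable bundles and
differentiable structures on certain elliptic surfaces}, Invent. Math. \textbf{86}
(1986).

\bibitem[OAI]{OAI} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint,
September 2026.

\bibitem[Pe]{Pe} I. Petrakiev, \emph{Homogeneous interpolation and some continued
fractions}, Trans. Amer. Math. Soc. Ser. B \textbf{1} (2014).

\bibitem[PS]{PS} P. Pokora and T. Szemberg, \emph{Lifting negative curves from
finite fields and Seshadri constants at ten points}, arXiv:2610.06225.

\bibitem[St]{St} S. A. Str{\o}mme, \emph{Deforming rank two vector bundles on the
projective plane}, Math. Ann. \textbf{263} (1983).

\bibitem[Te]{Te} J. Tevelev, \emph{On OpenAI's proof of the Nagata conjecture},
arXiv:2610.30050.

\bibitem[Wa]{Wa} C. Walter, \emph{Irreducibility of moduli spaces of semi-stable
sheaves on birationally ruled surfaces}, in: Algebraic geometry (Catania,
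1993/Barcelona, 1994), Dekker, 1998.

\end{thebibliography}
\end{document}
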